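\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\lf}{[\![}
\newcommand{\rf}{]\!]}
\newcommand{\Der}{{\rm Der}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Spec}{{\rm Spec}}

\begin{document}

\title{$q$-connections, roots of unity, and quantum groups}
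\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the completed $q$-Weyl algebra in $n$ variables is the only deformation of the Weyl algebra over $\Z\lf q-1\rf$ that satisfies the standard identity of $N^n\times N^n$ matrices at the roots of unity of every prime power order $N$. Together with the structure sheaf, the same condition characterizes the algebra behind Scholze's $q$-connections on any smooth $\Z$-scheme: always locally, and globally if the cotangent bundle has no higher cohomology of functions.

As a consequence, quantum groups arise from $q$-connections. After inverting the primes up to the Coxeter number, $q$-connections on a simple group $G$ are modules over the completed Heisenberg double $\OO_q(G)\# U_q(\mf{g})$, and $q$-connections on the ordinary flag variety are derived equivalent to complete $U_q(\mf{g})$-modules with trivial central character.
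\end{abstract}

\maketitle

\section*{Introduction}

Scholze's $q$-connections \cite{S} are modules over a deformation of the ring of differential operators, which is written down in coordinates. In this paper we characterize that deformation without coordinates, and we use the characterization to obtain quantum groups from it.

Consider affine space first. Let $D$ be the Weyl algebra over $\Z$ in $n$ variables. Let $A$ be the $(q-1)$-completion of the algebra with generators $x_i,\nabla_i$, where $\nabla_ix_i-qx_i\nabla_i=1$ and all other pairs of generators commute. Over $\Q\lf q-1\rf$ every deformation of the Weyl algebra is trivial. Over $\Z\lf q-1\rf$ the deformation theory is large: first order deformations are classified by $H^2_{\rm dR}(\mathbb{A}^{2n}_{\Z})$, which has elements of every finite order. So one may ask what singles out $A$. A power series in $q-1$ can be evaluated at a root of unity of prime power order $N$, and there $A$ satisfies the standard polynomial identity of $N^n\times N^n$ matrices. We call a deformation \emph{cyclotomic} if it has this property for all prime powers $N$.

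Our main result is that \emph{$A$ is the only cyclotomic deformation of the Weyl algebra}. The same holds for the differential operators on any ring that is \'etale over $\Z[x_1,\dots,x_n]$, provided that the module of functions is deformed as well (Theorem \ref{theorem-local}). No prime has to be inverted. If $X$ is smooth over $\Z$ and $\OO_{T^*X}$ has no higher cohomology, for instance if $X$ is affine, then $X$ carries exactly one cyclotomic deformation $\mc{A}_X$ up to isomorphism (Theorem \ref{theorem-global}).

The condition at roots of unity can be checked for algebras that are not given by $q$-difference operators. Let $G$ be a split simply connected simple group over $\Z[1/\ell!]$, where $\ell$ is the Coxeter number. We show that $\Gamma(G,\mc{A}_G)$ is the completed Heisenberg double of the Drinfeld--Jimbo quantum group. For the flag variety $X$ we show that \emph{$\Gamma(X,\mc{A}_X)$ is the completed quantum group with trivial central character}, and that $R\Gamma$ is an equivalence of derived categories. Moreover, this algebra is the only augmented cyclotomic deformation of its classical limit (Theorem \ref{theorem-quantum}). Scholze pointed out a resemblance between $q$-de Rham cohomology and quantum groups at roots of unity \cite[\textsection3]{S}. Theorem \ref{theorem-quantum} shows that the two deformations are the same.

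The closest earlier work is \cite{Cha}. There Chatzistamatiou uses the $q$-crystalline site of \cite{BS} to compare the algebras for two choices of coordinates after inverting $2$; related $p$-adic results are in \cite{MT, GLQ}. Gluing along his equivalences gives the category of $\mc{A}_X$-modules, and so does any other gluing of this kind (Proposition \ref{proposition-gluing}). In contrast to his, our isomorphisms are not canonical, and we make no claim about tensor products or coproducts. That quantized Weyl algebras lack a conceptual characterization was noted by Backelin \cite{Bac}. The localization theory of \cite{LR, BK, Tan} takes place on a quantized flag variety, which is built from the quantum group. Our $\mc{A}_X$ is determined by the ordinary scheme $X$.

Let us indicate the proof. The obstruction to lifting an isomorphism modulo $(q-1)^m$ is a $2$-form on the cotangent bundle, and it suffices to show that it is exact near each closed point of the zero section. The polynomial identities force the existence of elements that are central modulo $[N]_q$. These give so many derivations that all infinitesimal automorphisms lift. Hence the obstruction is invariant under a torus and under translations, which leaves one class for each weight in each pair of conjugate variables. These classes are removed by $q$-Newton interpolation. The centers and the Hochschild cohomology of differential operators modulo $p^r$ were computed in \cite{SV, Tik}; Lemma \ref{lemma-pages} and Lemma \ref{lemma-N} are variants of these computations. For the flag variety we rely on the localization theorems of \cite{BB, BMR}.

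\section{Cyclotomic deformations}

\subsection{}
We set $h=q-1$ and $\Lambda=\Z\lf h\rf$. We write $[N]=(q^N-1)/(q-1)$, and $\Phi_N=\Phi_N(q)$ for the cyclotomic polynomial. If $N>1$ is a power of $p$ then $\Lambda/\Phi_N=\Z_p[\zeta_N]$.

Let $B$ be a ring without $\Z$-torsion and $L$ a $B$-module. A \emph{deformation} of $B$ is an $h$-adically complete $\Lambda$-algebra $A$ without $h$-torsion, with an identification $A/h=B$. A deformation of $(B,L)$ consists of such an $A$ and an $h$-adically complete $A$-module $M$ without $h$-torsion, with an identification $M/h=L$. \emph{Isomorphisms of deformations, and of their reductions modulo $h^m$, are required to be the identity modulo $h$.} We always have $m\geq 1$.

We say that a ring has \emph{degree $\leq d$} if it satisfies the standard identity
$$
\sum_{\pi\in S_{2d}} {\rm sgn}(\pi)\, a_{\pi(1)}\cdots a_{\pi(2d)}=0.
$$
This identity is multilinear. It passes to subrings, quotients and completions, and it survives adjoining central elements. By the theorems of Amitsur--Levitzki and Posner, a prime ring has degree $\leq d$ if and only if inverting its non-zero central elements gives a central simple algebra of dimension $\leq d^2$ \cite[Chapter~13]{MR}. In particular, a domain of rank $\leq d^2$ over a central subring has degree $\leq d$.

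Below, $B$ will always be the ring of crystalline differential operators (no divided powers) on a smooth $\Z$-scheme of pure relative dimension $n$.

\begin{definition}
A deformation $A$, or $(A,M)$, is \emph{cyclotomic} if $A/\Phi_N$ has degree $\leq N^n$ for every prime power $N>1$.
\end{definition}

\subsection{}
Let $\psi:\Z[x_1,\dots,x_n]\to R$ be \'etale, and let $D=\bigoplus_\beta R\,\partial^\beta$ be the ring of differential operators. Let $\gamma_i$ be the automorphism of $R\lf h\rf$ that is the identity modulo $h$, multiplies $x_i$ by $q$, and fixes the other $x_j$. We set $\nabla_i=(\gamma_i-1)/(hx_i)$ and
$$
A_\psi=\Big\{\sum_\beta a_\beta\nabla^\beta \;\Big|\; a_\beta\in R\lf h\rf,\ a_\beta\to 0 \text{ $h$-adically}\Big\}.
$$
The $\nabla_i$ commute, and $\nabla_i\cdot f=\gamma_i(f)\nabla_i+\nabla_i(f)$. The pair $(A_\psi,R\lf h\rf)$ is a deformation of $(D,R)$, which we call \emph{standard}. A \emph{$q$-connection} for $\psi$ is a derived $h$-complete $A_\psi$-module \cite[Definition~2.5.4]{Cha}.

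Let $\hat R$ be the $p$-adic completion, and $\phi$ its Frobenius lift with $\phi(x_i)=x_i^p$. Since the $x_i$ form a $p$-basis of $R/p$, we have
\begin{equation}\label{equation-p-basis}
\hat R=\bigoplus_{0\leq\alpha_i<p^r}x^\alpha\,\phi^r(\hat R).
\end{equation}

\begin{lemma}\label{lemma-standard}
The deformation $A_\psi$ is cyclotomic.
\begin{proof}
Let $N=p^r$. The $q$-Weyl algebra over $\Z[\zeta_N]$ is a domain. It is free of rank $N^{2n}$ over the central subalgebra generated by the $x_i^N$ and $\nabla_i^N$, so it has degree $\leq N^n$. The maps $\gamma_i\phi^r$ and $\phi^r$ from $\hat R$ to $\hat R[\zeta_N]$ agree on the $x_j$ and modulo $h$, hence they are equal. Thus $\phi^r(\hat R)$ is central in $A_\psi/\Phi_N$. By \eqref{equation-p-basis}, it generates a dense subring together with the $q$-Weyl algebra.
\end{proof}
\end{lemma}

\subsection{Frames}\label{subsection-frames}
We write $z_i=x_i$ and $z_{n+i}=\partial_i$. We identify $D$ additively with $R[y_1,\dots,y_n]$ via $f\partial^\beta\mapsto fy^\beta$; in this ring $z_{n+i}$ stands for $y_i$. Let $\Omega$ be the de Rham complex of $R[y]$ over $\Z$. With $\omega_i=-dy_i$ and $\omega_{n+i}=dx_i$ we have
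$$
dP=\sum_{a=1}^{2n}[z_a,P]\,\omega_a \qquad (P\in D).
$$
The $q$-Weyl relations are, for $a<b$,
$$
r_{ab}=z_az_b-z_bz_a \quad (b\neq a+n),\qquad r_{i,n+i}=qz_iz_{n+i}-z_{n+i}z_i+1.
$$

\begin{definition}
Let $(A,M)$ be a deformation of $(D,R)$. A \emph{frame modulo $h^m$} consists of lifts $z'_a\in A/h^m$ of the $z_a$ and a lift $v\in M/h^m$ of $1$, such that all $r_{ab}(z')$ and all $z'_{n+i}v$ vanish.
\end{definition}

\begin{lemma}\label{lemma-frames}
Evaluation at $x_i$, $\nabla_i$, and $1$ is a bijection between the isomorphisms $(A_\psi,R\lf h\rf)/h^m\to(A,M)/h^m$ and the frames modulo $h^m$. The same holds if $M$ and $v$ are omitted.
\begin{proof}
We show by induction on $m$ that a frame comes from a unique isomorphism, and that this isomorphism maps $R[h]/h^m$ onto the centralizer $C_m$ of $z_1',\dots,z_n'$ in $A/h^m$. For $m=1$ this is clear.

Suppose we have a frame modulo $h^{m+1}$. Koszul cohomology for the commuting operators $[z_i',-]$, $i\leq n$, gives an exact sequence
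$$
0\to R\xrightarrow{h^m} C_{m+1}\to C_m\to H^1(D).
$$
The $R$-bimodule $H^1(D)$ is a module over $R\otimes_{\Z[x]}R$, and each element is killed by a power of the diagonal ideal. This ideal is idempotent, so the bimodule is symmetric. The last arrow is a derivation that vanishes on $\Z[x,h]$, hence it is zero. Similarly, the commutator with an element of $C_{m+1}$ is $h^m$ times a derivation $C_m\to R$ that vanishes on $\Z[x,h]$. Hence $C_{m+1}$ is commutative. By \'etaleness, the isomorphism onto $C_m$ lifts uniquely to an isomorphism $g:R[h]/h^{m+1}\to C_{m+1}$ of $\Lambda$-algebras with $g(x_i)=z_i'$.

The map $f\mapsto z'_{n+i}g(f)-g(\gamma_i(f))z'_{n+i}-g(\nabla_i(f))$ is $h^m$ times a derivation $R\to D$ that vanishes on $\Z[x]$. Such a derivation takes values in the centralizer $R$ of the $x_j$, so it is zero. Therefore $g$ extends to $A_\psi/h^{m+1}$ with $g(\nabla_i)=z'_{n+i}$. On modules we have to take $f\mapsto g(f)v$.
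\end{proof}
\end{lemma}

Suppose the lifts $z_a'\in A$ satisfy the relations modulo $h^m$. We define $\delta_{ab}\in D$ by $r_{ab}(z')\equiv h^m\delta_{ab}$ modulo $h^{m+1}$, and call
$$
\delta=\sum_{a<b}\delta_{ab}\,\omega_a\wedge\omega_b\in\Omega^2
$$
the \emph{obstruction form}. Replacing $z'_a$ by $z'_a+h^m\eta_a$ adds $d(\sum_a\eta_a\omega_a)$ to $\delta$. Thus the relations can be achieved modulo $h^{m+1}$ if and only if $\delta$ is exact.

\section{The formal case}

In this section we fix a finite field $\F$ of characteristic $p$. We set $W=W(\F)$ and $\Lambda_W=W\lf h\rf$. Let $\DD$ be the completion of the Weyl algebra over $W$ at the ideal $(p,z_1^p,\dots,z_{2n}^p)$. As in \textsection\ref{subsection-frames}, we identify it additively with $W\lf z_1,\dots,z_{2n}\rf$. We denote the continuous de Rham complex of this ring over $W$ by $\hat\Omega$.

A \emph{formal deformation} is a deformation $A$ of $\DD$ over $\Lambda_W$ that is complete for the preimage $\mf{m}$ of this ideal. It is profinite, and the ordered monomials in any lifts of the $z_a$ identify it with a product of copies of $\Lambda_W$. The completion $A_q$ of the $q$-Weyl algebra is a cyclotomic example. All maps and cochains in this section are continuous and linear over the coefficient ring. A derivation of $A$ maps $\mf{m}^{k+1}$ into $\mf{m}^k$, so $\Der(A)$ is compact for pointwise convergence.

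We will use the identification of $\HH^*(\DD)$ with $H^*(\hat\Omega)$ from Appendix \ref{appendix-hochschild}. In particular, derivations of $\DD$ are the same as closed $1$-forms, and likewise modulo $p$.

\subsection{Central elements}
Let $A$ be a formal deformation. For $j\geq0$ we consider the following condition, which is trivial for $j=0$.
\begin{itemize}
\item[$(C_j)$] Each $z_a^{p^j}$ has a lift $w_{a,j}\in A$ that is central modulo $[p^j]$.
\end{itemize}
Suppose it holds. For $f\in W\lf u_1,\dots,u_{2n}\rf$ we define $f(w_j)\in A$ by substituting the $w_{a,j}$ into ordered monomials. This element lifts $f(z^{p^j})$ and is central modulo $[p^j]$. Hence $[-,f(w_j)]/[p^j]$ is a derivation of $A$. It lifts the closed form
\begin{equation}\label{equation-form}
p^{-j}\,d\big(f(z^{p^j})\big)=\sum_a\frac{\partial f}{\partial u_a}(z^{p^j})\,\xi_{a,j},\qquad \xi_{a,j}:=z_a^{p^j-1}dz_a.
\end{equation}

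For $j\geq 1$ we set $S_j=\F\lf z_1^{p^j},\dots,z_{2n}^{p^j}\rf$. By Lemma \ref{lemma-exterior}, $\HH^*(\DD/p)$ is the exterior algebra over $S_1$ on the $\xi_{a,1}$. Let $H_j$ be the subalgebra generated by $S_j$ and the $\xi_{a,j}=z_a^{p^j-p}\xi_{a,1}$. We identify it with the algebra of differential forms of $\F\lf u\rf$ via $u_a\mapsto z_a^{p^j}$ and $du_a\mapsto\xi_{a,j}$.

Fix $r\geq0$, and let $V$ be $\Lambda_W/p$ or $\Lambda_W/\Phi_{p^{r+1}}$. In both cases $V$ is a discrete valuation ring with uniformizer $h$, and $[p^j]$ has valuation $p^j-1$ for $j\leq r$. We set $A_V=A\otimes_{\Lambda_W}V$. The Hochschild cochains of $A_V$ form a differential graded algebra $(C,b)$ without $h$-torsion, and $C/h$ computes $\HH^*(\DD/p)$. We consider its Bockstein spectral sequence $E_k=Z_k/B_k$, $k\geq 1$. Here $Z_k\subset\HH^*(\DD/p)$ consists of the classes of cochains $c$ with $bc\in h^kC$, and $B_k$ consists of the classes of cochains of the form $bc/h^{k-1}$. The differential $d_k[c]=[bc/h^k]$ is a derivation. Note that $E_k^0=Z_k^0$ is the set of reductions of those elements of $A_V$ that are central modulo $h^k$.

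\begin{lemma}\label{lemma-pages}
Suppose $(C_j)$ holds for $j\leq r$. For $k\leq p^r$ and $p^{j-1}\leq k<p^j$ we have $Z_k=B_k\oplus H_j$, and $B_k^1$ consists of classes of reductions of closed forms in $\hat\Omega^1$.
\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Suppose the statement holds for some $k<p^r$. Then $j\leq r$. The $\xi_{a,j}$ lift to derivations of $A_V$, that is, to cocycles. An element $f(z^{p^j})$ of $S_j$ lifts to $f(w_j)$, whose coboundary is $[p^j]$ times a lift of \eqref{equation-form}. Therefore $d_k=0$ if $k<p^j-1$, and for $k=p^j-1$ the map $d_k$ is a unit times the de Rham differential of $H_j$. By the Cartier isomorphism, the kernel of the latter is the direct sum of its image and $H_{j+1}$.
\end{proof}
\end{lemma}

\begin{proposition}\label{proposition-center}
If $A$ is cyclotomic then $(C_j)$ holds for all $j$.
\begin{proof}
Suppose it holds for $j\leq r$. We set $M=p^r$, $N=p^{r+1}$, and $V=\Lambda_W/\Phi_N$.

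As a first step, we show that every element of $S_{r+1}$ lifts to the center of $A_V$. Let $T\subset\DD/p$ be the image of this center. Lemma \ref{lemma-pages} gives $T\subset E^0_M=S_{r+1}$. The ring $\DD/p$ is an Azumaya algebra over the domain $S_1$, so it is prime, and therefore $A_V$ is prime. Since $A_V$ has degree $\leq N^n$, any $N^{2n}+1$ of its elements are linearly dependent over the center. Dividing a relation by the largest possible power of $h$, we see that any $N^{2n}+1$ elements of $\DD/p$ are linearly dependent over $T$. But $\DD/p$ is free of rank $N^{2n}$ over $S_{r+1}$. Hence $T$ and $S_{r+1}$ have the same field of fractions.

Suppose that $k\geq M$ is minimal with $d_k\neq0$ on $E_k^0$. Then $E_k^0=S_{r+1}$ and $B_k^1=B_M^1$, so $E_k^1$ is a submodule of the free $S_{r+1}$-module $E_M^1$. The derivation $d_k$ vanishes on $T$ and takes values in a torsion free module, so it is zero. Thus there is no such $k$. Every element of $S_{r+1}$ has, for each $k$, a lift that is central modulo $h^k$, and by compactness it has a central lift.

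Next, we glue with the smaller roots of unity. We have $[N]=[M]\Phi_N$ with coprime factors, and $([M],\Phi_N)=(p,h^{M-1})$. Hence
$$
A/[N]=A/[M]\times_{A_V/h^{M-1}}A_V .
$$
We claim that the center of $A/[M]$ surjects onto the center of $A_V/h^{M-1}$. Let $h^kc$ be central in $A_V/h^{M-1}$, with $e=M-1-k\geq1$. Choose $j\leq r$ with $p^{j-1}\leq e<p^j$. Since $c$ is central modulo $h^e$, Lemma \ref{lemma-pages} shows that $c\equiv f(z^{p^j})$ modulo $h$ for some $f$. The element
$$
h^{p^j-1-e}\cdot\frac{[M]}{[p^j]}\cdot f(w_j)
$$
is central modulo $[M]$, and it agrees with $h^kc$ modulo $(p,h^{k+1})$. The claim follows by descending induction on $k$.

By the first step and the claim, there is $w\in A$ that is central modulo $[N]$ and reduces modulo $h$ to $z_a^N+pP$ for some $P\in\DD$. Then $dP\equiv0$ modulo $M$, so $P=\sum_{j=0}^rp^{r-j}f_j(z^{p^j})$. We can take
$$
w_{a,r+1}=w-\Phi_N\sum_{j=0}^r\frac{[M]}{[p^j]}f_j(w_j).
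$$
\end{proof}
\end{proposition}

\subsection{Automorphisms}
For the rest of this section, $A$ is a cyclotomic formal deformation.

\begin{lemma}\label{lemma-derivations}
The maps $\Der(A)\to\Der(\DD)$ and $\Der(A)\to\Der(A/p)$ are surjective.
\begin{proof}
A closed form in $\hat\Omega^1$ is a convergent sum over $j\geq0$ of forms \eqref{equation-form}. Each of them lifts, and $\Der(A)$ is compact. This proves the first statement.

It follows that the image $\mf{b}$ of $\Der(A)$ in $\Der(\DD/p)$ is the set of reductions of closed forms. It is closed and contains the inner derivations. Let $\theta\in\Der(A/p)$, with reduction $\bar\theta$ modulo $h$. For $V=\Lambda_W/p$, the class of $\bar\theta$ lies in $Z_k^1$ for all $k$. By Lemma \ref{lemma-pages} we get $\bar\theta\in\mf{b}+\sum_aS_j\,\xi_{a,j}$ for all $j$, hence $\bar\theta\in\mf{b}$. After subtracting a derivation of $A$ from $\theta$, we can divide by $h$ and repeat.
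\end{proof}
\end{lemma}

\begin{proposition}\label{proposition-automorphisms}
Let $\epsilon$ be a finite set of central variables. Every automorphism of $(A/h^m)\lf\epsilon\rf$ that is the identity modulo $(h,\epsilon)$ lifts to an automorphism of $A\lf\epsilon\rf$.
\begin{proof}
We first show that for $\theta\in\Der(A)$ there is an automorphism $\varphi_\theta(t)=1+t\theta+t^2\varphi_2+\cdots$ of $A\lf t\rf$. Suppose we have it modulo $t^k$, with $k\geq2$. Its logarithm is $\sum_{0<j<k}t^j\theta_j$ with $\theta_j\in\Der(A)[1/p]$. The exponential of this sum extends our automorphism to $A[1/p][t]/t^{k+1}$, with top coefficient $\varphi_k\in p^{-e}\End(A)$ for some $e$. The lower coefficients are integral, so $\varphi_k(ab)-\varphi_k(a)b-a\varphi_k(b)\in A$ for all $a,b\in A$. If $e>0$ then $p^e\varphi_k$ induces a derivation of $A/p$. We lift it to $\theta'\in\Der(A)$ and replace $\varphi_k$ by $\varphi_k-p^{-e}\theta'$. This gives another extension, with smaller $e$. After finitely many steps $\varphi_k$ is integral.

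Now let $J=(h,\epsilon)$. An automorphism that is the identity modulo $J^k$ has the form $1+\sum_uu\,\theta_u$ modulo $J^{k+1}$. Here $u$ runs over the monomials of degree $k$ in $h,\epsilon$ that are not divisible by $h^m$, and $\theta_u\in\Der(\DD)$. We lift the $\theta_u$ to $A$ and compose with the inverses of the $\varphi_{\theta_u}(u)$. The result is the identity modulo $J^{k+1}$. Continuing, we write the given automorphism as the reduction of a convergent product of automorphisms of $A\lf\epsilon\rf$.
\end{proof}
\end{proposition}

\subsection{}
We fix an isomorphism $g:A_q/h^m\to A/h^m$. The algebras $\DD$ and $A_q$ are graded by $\Z^n$, with $z_i$ of degree $\ee_i$ and $z_{n+i}$ of degree $-\ee_i$. Here, graded means being the product of the homogeneous components. The complex $\hat\Omega$ is graded in the same way.

\begin{lemma}\label{lemma-grading}
There is a grading $A=\prod_{\nu\in\Z^n}A_\nu$ of the algebra $A$ for which $g$ is homogeneous.
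\begin{proof}
Ordered monomials in lifts of the $g(z_a)$ identify $A$ with $\DD\lf h\rf$ as a module. The product becomes $\sum_kh^k\mu_k$, where $\mu_k$ is homogeneous of degree zero for $k<m$. Suppose this holds for all $k<j$, where $j\geq m$. By associativity, $b\mu_j$ is homogeneous of degree zero. So, if $\mu_j^0$ denotes the component of degree zero, $\kappa=\mu_j-\mu_j^0$ is a cocycle. We write its $2$-form as $\sum_{\nu\neq0}\kappa_\nu$.

Let $\tau$ act in degree $\nu$ by $(1+\epsilon)^\nu=\prod_i(1+\epsilon_i)^{\nu_i}$. It is an automorphism of $(A/h^j)\lf\epsilon\rf$. By Proposition \ref{proposition-automorphisms}, there is an automorphism of $(A/h^{j+1})\lf\epsilon\rf$ of the form $\tau\circ(1+h^jc)$. This means that
$$
\tau^{-1}\mu_j(\tau,\tau)-\mu_j=\tau^{-1}\kappa(\tau,\tau)-\kappa
$$
is a coboundary. Hence all coefficients of $((1+\epsilon)^{-\nu}-1)\kappa_\nu$ are exact. For $\nu\neq 0$ the series $(1+\epsilon)^{-\nu}-1$ is non-zero modulo $p$. Therefore each $\kappa_\nu$ is exact, and $\kappa$ is a coboundary. Changing the identification with $\DD\lf h\rf$ by a map $1+h^jc'$, we achieve $\mu_j=\mu_j^0$. These changes converge.
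\end{proof}
\end{lemma}

The next proof uses the classical $q$-analog of Newton interpolation (see \cite{Con}). We use multi-index notation for $q$-factorials and $q$-binomial coefficients.

\begin{lemma}\label{lemma-newton}
There are homogeneous lifts $z_a'\in A$ of the $g(z_a)$ such that $r_{i,n+i}(z')=0$ for all $i$.
\begin{proof}
Choose any homogeneous lifts, and denote them by $x_i'$ and $\partial_i'$. They are non-zero divisors. We have
\begin{equation}\label{equation-components}
\begin{aligned}
A_{\nu+\ee_i}&=x_i'A_\nu=A_\nu x_i' &&\text{if $\nu_i\geq0$,}\\
A_{\nu-\ee_i}&=\partial_i'A_\nu=A_\nu\partial_i' &&\text{if $\nu_i\leq0$,}
\end{aligned}
\end{equation}
because this holds modulo $h$. We define automorphisms $\sigma_i$ of $A_0$ by $ax_i'=x_i'\sigma_i(a)$, and set $t_i=x_i'\partial_i'$. By \eqref{equation-components}, $A_0t_i=t_iA_0=A_{\ee_i}A_{-\ee_i}$ is an ideal, and it is stable under $\sigma_j$ for $j\neq i$. Modulo $h$ the $t_i$ form a regular sequence in the commutative ring $\DD_0$, with quotient $W$. Hence $A_0/(t_1,\dots,t_n)=\Lambda_W$. Let $\chi:A_0\to\Lambda_W$ be the quotient map, and set $\chi_\alpha=\chi\sigma_1^{\alpha_1}\cdots\sigma_n^{\alpha_n}$ for $\alpha\in\Z_{\geq0}^n$.

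The same construction for $A_q$ gives characters $\chi_\alpha^q$ of $(A_q)_0=\prod_\beta\Lambda_W\,x^\beta\nabla^\beta$, with
\begin{equation}\label{equation-eigenvalues}
\chi_\alpha^q(x^\beta\nabla^\beta)=[\beta]!\binom{\alpha}{\beta}_q .
\end{equation}
We have $\chi_\alpha\circ g=\chi_\alpha^q$ modulo $h^m$. The system \eqref{equation-eigenvalues} is triangular, so both families of characters are jointly injective modulo $h$, hence modulo every power of $h$. In particular $A_0$ is commutative. Since $x_i'x_j'$ and $x_j'x_i'$ differ by a unit of $A_0$, the $\sigma_i$ commute.

Let $N=p^j>1$. The component of degree $N\ee_i$ of $w_{i,j}$ is central modulo $[N]$. It has the form $(x_i')^Nu$ with $u\in1+hA_0$. Therefore $\sigma_i^N\equiv1$ modulo $[N]$. Consider the operator
$$
\Delta_\beta=\prod_{i=1}^n\prod_{k=0}^{\beta_i-1}(\sigma_i-q^k)
$$
on $A_0$. Modulo $\Phi_N$, the product of $N$ consecutive factors $\sigma_i-q^k$ is $\sigma_i^N-1=0$. So $\Delta_\beta$ is divisible by the power of $\Phi_N$ with exponent $\sum_i\lfloor\beta_i/N\rfloor$. The $\Phi_N$ are distinct primes of the factorial ring $\Lambda_W$, and the product of these powers is $[\beta]!$ up to a unit. Thus we can define
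$$
\iota:A_0\to(A_q)_0,\qquad \iota(a)=\sum_\beta\frac{\chi(\Delta_\beta a)}{[\beta]!}\,x^\beta\nabla^\beta .
$$
The polynomial identity $\sigma^\alpha=\sum_\beta\binom{\alpha}{\beta}_q\Delta_\beta$ gives $\chi_\alpha^q\circ\iota=\chi_\alpha$. By joint injectivity, $\iota$ is a ring homomorphism, it commutes with the $\sigma_i$, and it is inverse to $g$ modulo $h^m$. In particular it is bijective.

We have $\chi_\alpha(t_i)=0$ if $\alpha_i=0$. So $\iota(t_i)$ involves only terms with $\beta_i>0$, and $\iota(t_i)=x_i\nabla_i\,u_i$ for some $u_i\in(A_q)_0$. Since $x_i\nabla_i$ is a non-zero divisor modulo $h$, we get $u_i\equiv1$ modulo $h^m$. We replace $\partial_i'$ by $\partial_i'\,\iota^{-1}(u_i)^{-1}$. Then $t_i=\iota^{-1}(x_i\nabla_i)$, and
$$
\partial_i'x_i'=\sigma_i(t_i)=\iota^{-1}(\nabla_ix_i)=1+qx_i'\partial_i'.
$$
\end{proof}
\end{lemma}

\begin{thm}\label{theorem-formal}
Every isomorphism modulo $h^m$ between two cyclotomic formal deformations lifts to an isomorphism.
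\begin{proof}
It suffices to lift $g:A_q/h^m\to A/h^m$ to $A_q/h^{m+1}$. Indeed, passing to the limit then lifts $g$ to $A_q$, and the case $m=1$ shows that every cyclotomic formal deformation is isomorphic to $A_q$.

Let $\delta\in\hat\Omega^2$ be the obstruction form of the lifts from Lemma \ref{lemma-newton}. It has degree zero for the $\Z^n$-grading, and it contains no term $dx_i\wedge dy_i$. We have to show that it is exact.

Let $\tilde g:A_q\to A$ be the linear lift of $g$ given by ordered monomials in the $z_a'$. We define a $2$-cocycle $c$ of $\DD$ by $\tilde g(a)\tilde g(a')-\tilde g(aa')\equiv h^mc(a,a')$ modulo $h^{m+1}$. Its $2$-form is $\delta$, so $\delta$ is closed. Consider the automorphism $\tau:z_a\mapsto z_a+\epsilon_a$ of $\DD\lf\epsilon_1,\dots,\epsilon_{2n}\rf$. By Proposition \ref{proposition-automorphisms}, it lifts to an automorphism $\tau_1$ of $A_q\lf\epsilon\rf$, and $g\tau_1g^{-1}$ lifts to an automorphism $\tau_2$ of $A\lf\epsilon\rf$. Then $\tau_2\tilde g\tau_1^{-1}$ is another linear lift of $g$. Hence its cocycle $\tau c(\tau^{-1},\tau^{-1})$ differs from $c$ by a coboundary. As $c$ vanishes when one argument is $1$, the $2$-form of this cocycle is the translate $\delta(z+\epsilon)$. We conclude that
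\begin{equation}\label{equation-translation}
\text{all coefficients of $\delta(z+\epsilon)-\delta(z)$ are exact.}
\end{equation}

The complex $\hat\Omega$ is the product of its components of multidegree $\lambda\in\Z_{\geq0}^{2n}$. The component of $\delta$ is
$$
\delta_\lambda=z^\lambda\sum_{a<b}c_{ab}\,\frac{dz_a}{z_a}\wedge\frac{dz_b}{z_b},\qquad c_{ab}\in W,
$$
where $a$ and $b$ run over the support of $\lambda$. It vanishes unless $\lambda=(\alpha,\alpha)$ with $\alpha\in\Z^n_{\geq0}$. If such a $\lambda$ has at most two non-zero entries then $\delta_\lambda$ is a multiple of some $dx_i\wedge dy_i$, hence zero.

Suppose $\lambda$ has at least three non-zero entries, and let $p^e$ be the largest power of $p$ dividing $\lambda$. Given $a<b$, choose $s\neq a,b$ with $\lambda_s\neq0$. Let $\lambda'$ be obtained from $\lambda$ by replacing $\lambda_s$ with $0$. In the coefficient of $\epsilon_s^{\lambda_s}$ in \eqref{equation-translation}, the component of multidegree $\lambda'$ is
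$$
z^{\lambda'}\sum_{a'<b',\ a',b'\neq s}c_{a'b'}\,\frac{dz_{a'}}{z_{a'}}\wedge\frac{dz_{b'}}{z_{b'}} .
$$
It is exact, and the differential in multidegree $\lambda'$ is divisible by $p^e$. Hence $p^e$ divides $c_{ab}$. So $\delta_\lambda$ is $p^e$ times a closed form. By Cartan's formula for the Euler vector fields, $p^e$ kills the cohomology in multidegree $\lambda$. Thus $\delta_\lambda$ is exact.
\end{proof}
\end{thm}

\section{$q$-connections}

\subsection{}
We return to an \'etale map $\psi:\Z[x_1,\dots,x_n]\to R$. We grade $\Omega=\bigoplus_{j\geq0}\Omega(j)$ by giving $y_i$ and $dy_i$ degree one. By Cartan's formula, $j$ kills the cohomology of $\Omega(j)$.

\begin{thm}\label{theorem-local}
Every cyclotomic deformation $(A,M)$ of $(D,R)$ is isomorphic to $(A_\psi,R\lf h\rf)$. More precisely, every isomorphism modulo $h^m$ between them lifts to an isomorphism.

For $R=\Z[x_1,\dots,x_n]$ the same holds for cyclotomic deformations of the Weyl algebra $D$ alone.
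\begin{proof}
By Lemma \ref{lemma-frames}, it suffices to lift a frame modulo $h^m$ to a frame modulo $h^{m+1}$. Choose lifts $z_a'$ and $v$. After subtracting from $z'_{n+i}$ an element of $h^mR$, we have $z'_{n+i}v\equiv0$ modulo $h^{m+1}$. Let $\delta$ be the obstruction form. The operators $\delta_{n+i,n+j}$ kill $1\in R$, so $\delta=\sum_{j>0}\delta_j$ with $\delta_j\in\Omega^2(j)$.

Consider a closed point of $\Spec\,R$. Completing $A_\psi$ and $A$ at this point gives cyclotomic formal deformations, with an isomorphism modulo $h^m$ (see Appendix \ref{appendix-completion}). It lifts by Theorem \ref{theorem-formal}. The images of the $x_i$ and $\nabla_i$ satisfy the $q$-Weyl relations and agree with the $z_a'$ modulo $h^m$. Hence each $\delta_j$ becomes exact over the completed local ring of $R$. As this holds at all closed points, $\delta_j$ is closed.

Let $p^r$ be a prime power. The ring $R/p^r$ is finite over the subring $S$ generated by the $p^r$-th powers, and $S$ is noetherian by the Artin--Tate lemma. The differential of $\Omega(j)/p^r$ is $S$-linear. So $\Omega^2(j)/(d\Omega^1(j)+p^r\Omega^2(j))$ is a finite $S$-module. The class of $\delta_j$ vanishes in all its completions, hence it is zero. As $\Omega$ is torsion free, the class of $\delta_j$ in $H^2(\Omega(j))$ is divisible by $p^r$. This holds for all $p^r$ and the group is killed by $j$, so $\delta_j$ is exact.

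We get $\delta=-d(\sum_a\eta_a\omega_a)$ with $\sum_a\eta_a\omega_a\in\bigoplus_{j>0}\Omega^1(j)$. Then $\eta_{n+i}(1)=0$. Hence the $z_a'+h^m\eta_a$ and $v$ form a frame modulo $h^{m+1}$.

For the Weyl algebra we use the total degree instead. In each degree $\Omega$ is a complex of finitely generated abelian groups. The form $\delta$ is exact over $\Z_p\lf x,y\rf$ for every $p$, so it is exact.
\end{proof}
\end{thm}

\begin{corollary}\label{corollary-coordinates}
The standard deformations for any two choices of $\psi$ are isomorphic. Every automorphism of the Weyl algebra over $\Z$ lifts to the completed $q$-Weyl algebra.
\begin{proof}
Use Lemma \ref{lemma-standard}. For the second statement, change the identification $A_\psi/h=D$ by the automorphism.
\end{proof}
\end{corollary}

\subsection{Global deformations}
Let $X$ be a separated smooth $\Z$-scheme of finite type and pure relative dimension $n$, with fibers $X_p$ and sheaf of crystalline differential operators $\mc{D}_X$. A \emph{(cyclotomic) deformation on $X$} is a sheaf of $\Lambda$-algebras $\mc{A}$ and an $\mc{A}$-module $\mc{M}$, mapping to $(\mc{D}_X,\OO_X)$, whose sections over every affine open form a (cyclotomic) deformation. By Lemma \ref{lemma-frames}, the isomorphisms in Theorem \ref{theorem-local} extend uniquely to isomorphisms of sheaves on $\Spec\,R$. We will assume
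\begin{equation}\label{equation-vanishing}
H^i(X,\Sym^jT_X)=0\qquad\text{for all $i>0$ and $j\geq0$.}
\end{equation}
Consider the sheaf of abelian groups
$$
\mc{N}=\{P\in\mc{D}_X\otimes\Q\mid[P,\mc{D}_X]\subset\mc{D}_X,\ P(1)\in\OO_X\}.
$$
Its sections preserve $\OO_X$, because $P(f)=[P,f](1)+fP(1)$.

\begin{lemma}\label{lemma-N}
The automorphisms of a standard deformation modulo $h^{m+1}$ that are the identity modulo $h^m$ correspond bijectively to the sections $P$ of $\mc{N}$, acting by $1+h^m[P,-]$ on the algebra and by $1+h^mP$ on the module. If \eqref{equation-vanishing} holds then $H^i(X,\mc{N})=0$ for $i>0$.
\begin{proof}
By Lemma \ref{lemma-frames}, such an automorphism is given by a frame $(z_a+h^m\eta_a,1+h^mf)$. The conditions say that $\eta=\sum_a\eta_a\omega_a$ is closed and that its component in $\Omega^1(0)$ is $-df$. Equivalently, $\eta=-dP$ for a unique $P\in R[y]\otimes\Q$ with $P|_{y=0}=f$. This is the first statement.

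We have $\mc{N}/\mc{D}_X=\bigoplus_p\varinjlim_r\mc{N}_{p,r}$, where $\mc{N}_{p,r}$ consists of the central sections $P$ of $\mc{D}_X/p^r$ with $P(1)=0$. The quotient $\mc{N}_{p,r}/\mc{N}_{p,r-1}$ is the image of $\mc{N}_{p,r}$ in $\mc{D}_X/p$. In coordinates, $P$ is central if and only if $dP\equiv0$ modulo $p^r$. Applying the Euler vector fields to the decomposition \eqref{equation-p-basis} for $R[y]$, we see that the reductions modulo $p$ of these $P$ are exactly the $p^r$-th powers in $R[y]/p$. As operators, they are the $p^{r-1}$-th powers of the central sections of $\mc{D}_X/p$. The $p$-curvature identifies this center with the reduced sheaf of rings $\Sym\,T_{X_p}$ \cite[\textsection1]{BMR}. Taking the condition $P(1)=0$ into account, we get an isomorphism of sheaves of abelian groups
$$
\mc{N}_{p,r}/\mc{N}_{p,r-1}\cong\bigoplus_{j>0}\Sym^jT_{X_p}.
$$
By \eqref{equation-vanishing}, these sheaves and $\mc{D}_X$ have no higher cohomology. Cohomology on $X$ commutes with filtered colimits, so we are done.
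\end{proof}
\end{lemma}

\begin{thm}\label{theorem-global}
If $X$ satisfies \eqref{equation-vanishing} then there is a cyclotomic deformation $(\mc{A}_X,\mc{M}_X)$ on $X$, and it is unique up to isomorphism.
\begin{proof}
Suppose we have an isomorphism modulo $h^m$ between two cyclotomic deformations. By Theorem \ref{theorem-local} it lifts locally, so its lifts modulo $h^{m+1}$ form an $\mc{N}$-torsor. This torsor is trivial by Lemma \ref{lemma-N}. Uniqueness follows by passing to the limit.

For the existence, suppose we have a pair of sheaves that is locally isomorphic to a standard deformation modulo $h^m$. Consider its lifts that are locally isomorphic to a standard deformation modulo $h^{m+1}$. They exist locally, and any two are locally isomorphic as lifts by Theorem \ref{theorem-local}. Thus they form a gerbe banded by $\mc{N}$, and $H^2(X,\mc{N})=0$ gives a global lift. The limit over $m$ is a deformation. It is cyclotomic, because the standard identity can be checked locally and modulo each $h^m$.
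\end{proof}
\end{thm}

\begin{definition}
The \emph{derived category of $q$-connections} on $X$ consists of the derived $h$-complete complexes of $\mc{A}_X$-modules whose derived reduction modulo $h$ has quasi-coherent cohomology.
\end{definition}

Let us compare this with gluing. Let $(U_i)$ be a finite affine cover of $X$ with coordinates $\psi_i$. Let $s_{ij}$ be isomorphisms over $U_i\cap U_j$ from the standard deformation for $\psi_j$ to the one for $\psi_i$, regarded as operators on $\OO\lf h\rf$. If $u_{ijk}=s_{ij}s_{jk}s_{ik}^{-1}$ lies in $1+hA_{\psi_i}$ for all $i,j,k$, then the $s_{ij}$ glue the categories of sheaves of modules over the $A_{\psi_i}$. When $2$ is invertible, the operators of \cite[Proposition~2.5.5]{Cha} are such a system.

\begin{proposition}\label{proposition-gluing}
If $X$ satisfies \eqref{equation-vanishing} then for every such system the glued category is equivalent to the category of $\mc{A}_X$-modules.
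\begin{proof}
If all $u_{ijk}$ are $1$ modulo $h^m$ then their leading terms form a \v{C}ech $2$-cocycle with values in $\mc{D}_X$. It is a coboundary. Multiplying the $s_{ij}$ by elements of $1+h^mA_{\psi_i}$, which does not change the glued category, we can therefore raise $m$. In the limit $u_{ijk}=1$. The standard deformations then glue to a cyclotomic deformation, and Theorem \ref{theorem-global} applies.
\end{proof}
\end{proposition}

\section{Quantum groups}

\subsection{Localization}
Let $X$ satisfy \eqref{equation-vanishing}, and set $B=\Gamma(X,\mc{D}_X)$. We call $X$ \emph{derived $\mc{D}$-affine} if
\begin{equation}\label{equation-D-affine}
\mc{D}_X(U)\otimes^L_B\mc{D}_X(U')\xrightarrow{\cong}\mc{D}_X(U\cap U')
\end{equation}
for all affine opens $U,U'$. In this case $\mc{D}_X\otimes_B^LR\Gamma(\mc{E})\to\mc{E}$ is an isomorphism for every complex $\mc{E}$ of $\mc{D}_X$-modules with quasi-coherent cohomology. Indeed, \eqref{equation-D-affine} gives this for direct images from affine opens, and we can use a finite \v{C}ech resolution. The unit of the adjunction is an isomorphism for $B$, hence for all complexes of $B$-modules.

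\begin{proposition}\label{proposition-localization}
Suppose that $X$ is derived $\mc{D}$-affine and that its non-empty fibers are irreducible. Every cyclotomic deformation $(\tilde B,\tilde L)$ of $(B,\Gamma(X,\OO_X))$ is isomorphic to $(\Gamma(X,\mc{A}_X),\Gamma(X,\mc{M}_X))$. The functor $R\Gamma$ is an equivalence from the derived category of $q$-connections on $X$ to the category of derived $h$-complete complexes of $\tilde B$-modules.
\begin{proof}
We use Appendix \ref{appendix-nakayama} throughout. Let $U'\subset U$ be affine opens, and set $C=\mc{D}_X(U)$ and $C'=\mc{D}_X(U')$. By \eqref{equation-D-affine},
\begin{equation}\label{equation-RHom}
R\Hom_B(C,C')=R\Hom_C(C\otimes_B^LC,C')=C'.
\end{equation}
In particular ${\rm Ext}^2_B(C,C)=0$. So the differential of a free resolution of the left $B$-module $C$ can be lifted, order by order, to a differential on completed free $\tilde B$-modules. We obtain a complete $\tilde B$-module $\mc{A}(U)$ without $h$-torsion that lifts $C$. Choose a lift $1_U$ of $1$.

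By \eqref{equation-RHom}, evaluation at $1_U$ is a bijection $\Hom_{\tilde B}(\mc{A}(U),\mc{A}(U'))\to\mc{A}(U')$. For $U'=U$ this identifies $\mc{A}(U)$ with the ring $\End_{\tilde B}(\mc{A}(U))^{\rm op}$. This ring is a deformation of $C$, and $b\mapsto b1_U$ is a ring homomorphism. In general we get a unique $\tilde B$-linear map $\rho$ with $\rho(1_U)=1_{U'}$. It is multiplicative, since $\rho(ac)$ and $\rho(a)\rho(c)$ are $\tilde B$-linear in $a$ and agree for $a=1_U$. These maps make $\mc{A}$ a sheaf on the affine opens, because $\mc{A}/h^m$ is an iterated extension of $\mc{D}_X$. Let $\mc{M}(U)$ be the derived completion of $\mc{A}(U)\otimes^L_{\tilde B}\tilde L$. Its reduction is $C\otimes_B^L\Gamma(X,\OO_X)=\OO_X(U)$. Hence $(\mc{A},\mc{M})$ is a deformation on $X$. Its global sections are $(\tilde B,\tilde L)$, as we can check modulo $h$.

We still need to show that $\mc{A}(U)$ is cyclotomic. Let $N>1$ be a power of $p$. We may assume that $U\cap X_p$ is not empty, since otherwise $\mc{A}(U)/\Phi_N=0$. Then $B/p\subset C/p$ are domains. Let $S$ be the set of non-zero central elements of $B/p$. As $B/p=\tilde B/(h,\Phi_N)$ has finite degree, $S^{-1}(B/p)$ is a division ring. We have $C\otimes_BC=C$, so $c\otimes1=1\otimes c$ in $C/p\otimes_{B/p}C/p$. This implies that $S$ is central in $C/p$, and that $S^{-1}(C/p)$ has dimension one over $S^{-1}(B/p)$.

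Now set $B_m=\tilde B/(\Phi_N,h^m)$ and $C_m=\mc{A}(U)/(\Phi_N,h^m)$. The graded pieces of $C_m$ for the $h$-adic filtration are copies of $C/p$. In both rings $p$ is a multiple of $h$. So if an element is central modulo $h^i$, with $i\geq1$, then its $p$-th power is central modulo $h^{i+1}$. Let $\tilde S$ be the set of elements of $B_m$ that are non-zero modulo $h$ and central in both rings. We have just seen that each element of $S$ has a power that lifts to $\tilde S$. Hence $\tilde S^{-1}B_m\to\tilde S^{-1}C_m$ is surjective modulo $h$, and therefore surjective. Since $C_m$ embeds into $\tilde S^{-1}C_m$, it has degree $\leq N^n$. This holds for all $m$.

Theorem \ref{theorem-global} gives the first statement. For the second one, $R\Gamma$ has the completed derived tensor product as a left adjoint. The unit and the counit are isomorphisms modulo $h$, hence they are isomorphisms.
\end{proof}
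\end{proposition}

\subsection{}
Let $G$ be a split simply connected simple group over $\Bbbk=\Z[1/\ell!]$, where $\ell$ is its Coxeter number. We denote by $\mf{g}\supset\mf{t}$ its Lie algebra and a split Cartan subalgebra, by $r$ the rank, by $Q$ the root lattice, and by $\mc{W}$ the Weyl group. The order of $\mc{W}$ is invertible in $\Bbbk$. From now on $X$ is the flag variety of $G$. Its relative dimension $n$ is the number of positive roots.

We will use the following results. Over $\Q$ and over $\F_p$ with $p>\ell$, the Harish-Chandra map identifies $U(\mf{g})^G$ with the $\rho$-shifted $\mc{W}$-invariants in $\Sym\,\mf{t}$, and $U(\mf{g})$ is flat over this ring. The quotient $U_0$ of $U(\mf{g})$ by the character of $U(\mf{g})^G$ on the trivial module equals $R\Gamma(X,\mc{D}_X)$. The functors $R\Gamma$ and $\mc{D}_X\otimes^L_{U_0}-$ are inverse equivalences between the bounded derived categories of coherent modules (\cite{BB} and \cite[\textsection3]{BMR}). Over these fields, $\Sym^jT_X$ has no higher cohomology \cite{KLT}.

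It follows that $X$ satisfies \eqref{equation-vanishing} over $\Bbbk$. It is also derived $\mc{D}$-affine. Indeed, \eqref{equation-D-affine} can be checked over $\Q$ and the $\F_p$. There it is the counit for the direct image of $\mc{D}_{U'}$, which is a filtered colimit of coherent modules.

Let $U_q(\mf{g})$ be the Drinfeld--Jimbo algebra over the field of fractions of $\Bbbk\lf h\rf$, with generators $E_i,F_i,K_i^{\pm1}$ and $q_i=q^{d_i}$ \cite{Jan}. Let $U$ be the $\Bbbk\lf h\rf$-subalgebra generated by
$$
E_i,\quad F_i,\quad K_i^{\pm1},\quad H_i=\frac{K_i-1}{q_i-1}.
$$
This is the form of De Concini and Kac with the $H_i$ adjoined. It is a Hopf subalgebra, and $U=U^-\otimes U^0\otimes U^+$ with $U^0=\Bbbk\lf h\rf[H_i,K_i^{-1}]$. The ordered monomials in Lusztig's root vectors are a basis of $U^\pm$. Indeed, the formulas for the root vectors and their straightening relations are integral in terms of divided powers \cite{Lus90}. The exponents that occur are at most twice the largest coefficient of the highest root, hence at most $\ell$, so the corresponding $q$-factorials are units. In particular $U/h=U(\mf{g})$.

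\begin{definition}
Let $\hat U$ be the $h$-adic completion of $U$. We denote by $\hat U_0$ its quotient by the ideal generated by the central elements in the kernel of the counit.
\end{definition}

\begin{lemma}\label{lemma-U}
The algebra $\hat U_0$ with its trivial module $\Bbbk\lf h\rf$ is a cyclotomic deformation of $(\Gamma(X,\mc{D}_X),\Bbbk)$.
\begin{proof}
For a Weyl module with weights in $Q$, the partial quantum trace of $\mc{R}_{21}\mc{R}$ is central in $U_q(\mf{g})$. Its Harish-Chandra projection is the image of the character of the module (or of its dual, depending on conventions) under $e^\mu\mapsto q^{(2\rho,\mu)}K_{2\mu}$ \cite{Tan92}. This trace lies in $U$, because in the product formula for $\mc{R}$ \cite[Chapter~8]{Jan} the divided powers can be put on the factor that acts on the module. So for each $f\in\Bbbk[Q]^{\mc{W}}$ there is a central $c_f\in U$ whose projection is the image of $f$.

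Let $I\subset\Bbbk[Q]$ be the augmentation ideal. The associated graded ring is $\Sym(Q\otimes\Bbbk)\cong\Sym\,\mf{t}$, and its invariants form a polynomial ring \cite{Dem}. By averaging, homogeneous generators of degrees $e_1,\dots,e_r$ lift to $f_i\in(I^{e_i})^{\mc{W}}$. Modulo $h$, the element $(q^{(2\rho,\mu)}K_{2\mu}-1)/h$ is the function $\lambda\mapsto2(\lambda+\rho,\mu)$. Hence the projections of the $c_i=c_{f_i}/h^{e_i}$ lie in $U^0$ and reduce to generators of the shifted invariants. We claim that $c_i\in U$. Otherwise $h^ac_i\in U\setminus hU$ for some $a>0$. Its reduction would be a non-zero central element of $U(\mf{g})$ with vanishing Harish-Chandra projection, which is impossible.

Subtracting constants, we may assume that the counit kills the $c_i$. Their reductions generate the center of $U(\mf{g})$, so the $c_i$ generate the center of $\hat U$ topologically, and $\hat U_0=\hat U/(c_1,\dots,c_r)$. The Koszul complex of the $c_i$ on $U(\mf{g})$ maps to $\Gamma(X,\mc{D}_X)$. This is a quasi-isomorphism, because it is one over $\Q$ and over each $\F_p$. By Appendix \ref{appendix-nakayama}, applied to the Koszul complex on $\hat U$, the algebra $\hat U_0$ is a deformation of $\Gamma(X,\mc{D}_X)$.

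Let $N>1$ be a power of $p$. If $p\leq\ell$ then $\Phi_N$ is a unit. Otherwise $U/\Phi_N$ embeds into $(U/\Phi_N)[1/p]$, which is the De Concini--Kac algebra $U_\zeta$ at a primitive $N$-th root of unity $\zeta$. This is a domain whose division ring of fractions has dimension $N^{2n}$ over its center (\cite{DK}, see also \cite[III.6]{BG}). So it has degree $\leq N^n$, and so does $\hat U_0/\Phi_N$.
\end{proof}
\end{lemma}

Let $\OO_q(G)$ be Lusztig's form of the quantized function algebra, with scalars extended to $\Bbbk\lf h\rf$. It is a free module, and $\OO_q(G)/h=\OO(G)$ \cite{Lus09}. The algebra $U$ acts on it by right translations. The smash product $\mc{H}=\OO_q(G)\#U$ is the \emph{Heisenberg double}. We denote $h$-adic completions by hats.

\begin{lemma}\label{lemma-H}
The pair $(\hat{\mc{H}},\hat\OO_q(G))$ is a cyclotomic deformation of $(\Gamma(G,\mc{D}_G),\OO(G))$.
\begin{proof}
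We have $\mc{H}/h=\OO(G)\#U(\mf{g})=\Gamma(G,\mc{D}_G)$. Let $d$ be the relative dimension of $G$, and let $N>1$ be a power of a prime $p>\ell$. The ring $\mc{H}/\Phi_N$ is $h$-adically separated, has no $h$-torsion, and is a domain modulo $h$. So it is a domain. After inverting $p$ it becomes $\OO_\zeta(G)\#U_\zeta$.

The algebra $U_\zeta$ is free of rank $N^d$ over the central Hopf subalgebra $Z_0$ generated by the $N$-th powers of the root vectors and of the $K_i^{\pm1}$. The algebra $\OO_\zeta(G)$ is projective of rank $N^d$ over the central copy of $\OO(G)$ given by the quantum Frobenius (\cite{DK, DL}, see also \cite[III.6 and III.7]{BG}). The action of $Z_0$ on $\OO_\zeta(G)$ and the action of $U_\zeta$ on $\OO(G)$ are given by the counit. Thus $\OO(G)\otimes Z_0$ is central in the smash product, which has rank $N^{2d}$ over it. Hence the degree is $\leq N^d$.
\end{proof}
\end{lemma}

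\begin{thm}\label{theorem-quantum}
Let $G$ and its flag variety $X$ be defined over $\Bbbk=\Z[1/\ell!]$ as above.
\begin{enumerate}
\item There is an isomorphism $\Gamma(G,\mc{A}_G)\cong\hat{\mc{H}}$ under which $\Gamma(G,\mc{M}_G)$ becomes $\hat\OO_q(G)$. Thus $q$-connections on $G$ are derived $h$-complete modules over the completed Heisenberg double.
\item There is an isomorphism $\Gamma(X,\mc{A}_X)\cong\hat U_0$. The functor $R\Gamma$ is an equivalence from the derived category of $q$-connections on $X$ to the category of derived $h$-complete complexes of $\hat U_0$-modules. It maps $\mc{M}_X$ to the trivial module.
\item Every cyclotomic deformation of $U_0=\Gamma(X,\mc{D}_X)$ to which the augmentation $U_0\to\Bbbk$ lifts is isomorphic to $\hat U_0$.
\end{enumerate}
\begin{proof}
Both $G$ and $X$ satisfy the assumptions of Proposition \ref{proposition-localization}. We apply it to the deformations from Lemma \ref{lemma-H} and Lemma \ref{lemma-U}, and to the one given in (3).
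\end{proof}
\end{thm}

The theorem produces symmetries that cannot be seen in the generators and relations.

\begin{corollary}
Every automorphism of the Lie algebra $\mf{g}$ over $\Bbbk$ lifts to an automorphism of $\hat U_0$. For $a\in\Bbbk^\times$, the $\Bbbk\lf h\rf$-algebras $\hat U_0$ for the parameters $q$ and $q^a$ are isomorphic.
\begin{proof}
An automorphism of $\mf{g}$ induces one of the augmented algebra $U_0$, and we can use it to change the identification $\hat U_0/h=U_0$. The automorphism $q\mapsto q^a$ of $\Bbbk\lf h\rf$ preserves the ideals $(h)$ and $(\Phi_N)$, so base change along it preserves cyclotomic deformations. In both cases Theorem \ref{theorem-quantum}(3) applies.
\end{proof}
\end{corollary}

\section{Appendix}

\subsection{Derived complete complexes}\label{appendix-nakayama}
We refer to \cite[Tag 091N]{stacks-project}. A morphism of derived $h$-complete complexes is an isomorphism if its derived reduction modulo $h$ is one. Suppose $K$ is derived $h$-complete and its reduction is concentrated in degree $0$. Then $h$ is surjective on $H^i(K)$ for $i\neq0$, so these groups vanish, and $h$ is injective on $H^0(K)$. Thus $K$ is an $h$-adically complete module without $h$-torsion.

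\subsection{Completion at a point}\label{appendix-completion}
An ideal of a noetherian ring is \emph{polycentral} if it has generators each of which is central modulo the preceding ones. Such an ideal has the Artin--Rees property, so completion at it is exact on finitely generated modules \cite[\textsection4.2]{MR}.

Let $A$ be a deformation of $D$, where $R$ is \'etale over $\Z[x_1,\dots,x_n]$. Consider a closed point of $\Spec\,R$ with residue field $\F$ of characteristic $p$, and set $W=W(\F)$. The ring $A_W=\varprojlim_k(A\otimes W)/(p,h)^k$ is noetherian, and $(h,p)$ is a regular sequence in it with quotient $D\otimes\F$. Let $\mf{m}$ be generated by $h$, $p$, lifts of the $\partial_i^p$, and lifts of the $p$-th powers of generators of the kernel of $R\otimes\F\to\F$. This ideal is polycentral. Hence $(h,p)$ remains regular in the $\mf{m}$-adic completion of $A_W$.

Modulo $h$ this completion is $\DD$, in the coordinates $x_i-c_i$, where $c_i\in W$ lifts the value of $x_i$ at the point. So it is a formal deformation. It is cyclotomic if $A$ is, and an isomorphism modulo $h^m$ induces one between the completions.

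\subsection{Hochschild cohomology}\label{appendix-hochschild}
The Koszul complex on the commuting elements $z_a\otimes1-1\otimes z_a$ is a finite free bimodule resolution of the Weyl algebra. It remains exact after completion. Like the completed bar complex, it is then a projective resolution of $\DD$ in the category of profinite bimodules. The comparison map is antisymmetrization. Therefore
$$
c\mapsto\sum_{a_1,\dots,a_j}c(z_{a_1},\dots,z_{a_j})\,\omega_{a_1}\wedge\dots\wedge\omega_{a_j}
$$
is a quasi-isomorphism from the continuous Hochschild cochains of $\DD$ to $\hat\Omega$, and similarly modulo $p$. We call the image of $c$ its form. In degree $0$ this map is the identity, so it identifies derivations with closed $1$-forms.

\begin{lemma}\label{lemma-exterior}
With the cup product, $\HH^*(\DD/p)$ is the exterior algebra over the center $S_1=\F\lf z_1^p,\dots,z_{2n}^p\rf$ on the derivations $\xi_a$ with form $z_a^{p-1}dz_a$.
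\begin{proof}
By the Cartier isomorphism, $\HH^j(\DD/p)$ is a free $S_1$-module of rank $\binom{2n}{j}$. The cup product is graded commutative. The form of $\xi_a\cup\xi_a$ is zero, because $\xi_a$ is non-zero on only one generator. So we get a map from the exterior algebra.

The derivation $\xi_a$ is the reduction of $[-,z_a^p]/p$, and $[\partial^p,x^p]\equiv p!$ modulo $p^2$. Hence $\xi_a(z_b^p)=\pm1$ if $|a-b|=n$, and it is $0$ otherwise. Antisymmetrized evaluation on the central elements $z_b^p$ kills coboundaries. Composing it with an $S_1$-linear retraction $\DD/p\to S_1$, we see that our map is split injective. The ranks agree, so it is bijective.
\end{proof}
\end{lemma}

\end{document}
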